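\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\dP}{\mathbb P}
\newcommand{\dC}{\mathbb C}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\mV}{\xrightarrow{V}}
\newcommand{\mF}{\xrightarrow{F}}

\begin{document}

\title{Surfaces with many Cusps and higher $A_j$-Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct surfaces of even degree $d$ in $\dP^3(\dC)$ with
$\frac{11}{48}d^3+O(d^2)$ ordinary cusps and, for each $j\ge3$, surfaces of
any degree $d$ with $\frac{9j+3}{16j(j+1)}d^3+O(d^2)$ singularities of type
$A_j$. They have no other singularities.
For every $j\ge2$, this raises the leading coefficient of the best known lower
bound, due to Labs, and brings it above $\frac{27}{32}$ of Miyaoka's upper
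bound.
The surfaces are inverse images of a plane, or of one particular quadric, under
the third symmetric power of a rational function.
One of them is an octic with $78$ cusps.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\mu_{A_j}(d)$ be the largest number of singularities of type $A_j$ (local
equation $xy=z^{j+1}$) on a surface of degree $d$ in $\dP^3=\dP^3(\dC)$ with
only rational double points. The $A_1$-singularities are the nodes, and the
$A_2$-singularities are the ordinary cusps.
For fixed $j$, this number grows like $d^3$. The table lists the coefficient of
$d^3$ in the known bounds and in the ones obtained below:
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|r|c|c|c|c|c|c|}
\hline
type & $A_2$ & $A_3$ & $A_4$ & $A_5$ & $A_j$, $j\ge3$ & $j\to\infty$\\
\hline\hline
previous lower bound & $\frac29$ & $\frac{11}{72}$ & $\frac7{60}$ &
$\frac{17}{180}$ & $\frac{3j+2}{6j(j+1)}$ & $\sim\frac1{2j}$\\
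\hline
new lower bound & $\frac{11}{48}$ & $\frac5{32}$ & $\frac{39}{320}$ &
$\frac1{10}$ & $\frac{9j+3}{16j(j+1)}$ & $\sim\frac9{16j}$\\
\hline
upper bound & $\frac14$ & $\frac8{45}$ & $\frac5{36}$ & $\frac4{35}$ &
$\frac{2(j+1)}{3j(j+2)}$ & $\sim\frac2{3j}$\\
\hline
\end{tabular}
\end{center}
More precisely, we prove:
\begin{align}
\mu_{A_2}(d)&\ \ge\ \frac{11}{48}\,d^3-O(d^2)&&\text{for even }d,\label{eqA2}\\
\mu_{A_j}(d)&\ \ge\ \frac{9j+3}{16j(j+1)}\,d^3-O(d^2)&&\text{for }j\ge3
\text{ and all }d.\label{eqAj}
\end{align}
Throughout, the implied constants may depend on $j$.

The last row of the table is Miyaoka's bound \cite{miy}, which reads
$\mu_{A_j}(d)\le\frac{2(j+1)}{3j(j+2)}d(d-1)^2$ for $d\ge4$.
The search for surfaces with many cusps was proposed by Labs at the end of his
article on a $99$-nodal septic \cite{labs99}.
In 2005 he obtained the first row \cite{labsDess} by inserting Belyi polynomials
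into Chmutov's equations $p(x,y)+q(z)=0$ \cite{chm}.
Escudero \cite{esc1}, \cite{esc2} has improved these numbers for infinitely many
$d$, with the same leading coefficients. There are also recent records in single
degrees, such as quintics with $18$ cusps \cite{borrito} and a dodecic with
$320$ cusps \cite{bonnafe}. To our knowledge, none of the coefficients in the
first row has been improved in the literature since \cite{labsDess}.

Our equations are symmetric in three variables instead of having separated
variables. Several of the ingredients are known. Multiplying singularities by
pulling a surface back along a covering of $\dP^3$ is an idea of B.~Segre
\cite{segre}. The coverings we use are symmetric powers of rational functions,
familiar in complex dynamics from the work of Ueda \cite{ueda}. As in \cite{chm}
and \cite{labsDess}, we concentrate the critical points of a function over few
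critical values, and as in \cite{labsDess} we obtain the function from a dessin
d'enfant.

The results do not close the gap to Miyaoka's bound, and we make no claim about
nodes. All computations below can be checked by hand.

\section{The Family}

Let $V$ be the space of polynomials $P(\lambda)$ of degree at most $3$, and let
$P(\infty)$ denote the coefficient of $\lambda^3$. We identify $\dP^3$ with the
space of lines in $V$, i.e.\ with the space of effective divisors
$[u_1,u_2,u_3]:=[u_1]+[u_2]+[u_3]$ of degree $3$ on $\dP^1$. A polynomial and
its divisor are denoted by the same letter.

A rational function $f=f_0/f_1$ of degree $N$ induces a finite morphism
$$\Phi:\dP^3\to\dP^3,\qquad[x_1,x_2,x_3]\mapsto[f(x_1),f(x_2),f(x_3)].$$
It sends a cubic to its resultant with $\lambda f_1-f_0$, so it is given by
forms of degree $N$. If $Y=\{Q=0\}$ is a smooth surface of degree $e$, then
$$S:=\{Q\circ\Phi=0\}$$
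has degree $eN$. We put $G(u_1,u_2,u_3):=Q\big(\prod_i(\lambda-u_i)\big)$.
Near a divisor consisting of three distinct points $x_i$, local coordinates at
the $x_i$ are local coordinates on $\dP^3$, and $S$ has the equation
\begin{equation}\label{eqloc}G\big(f(x_1),f(x_2),f(x_3)\big)=0,\end{equation}
where denominators have to be cleared at poles of $f$.

We only need two surfaces $Y$. With $a:=\sqrt{-3}$, they are the plane $Y_1$
and the quadric $Y_2$ defined by
$$Q_1:=-P(0)-2P(\infty),\qquad
Q_2:=P(a)P(-a)-32\,P(\infty)\big(P(0)+P(\infty)\big).$$
The quadric is smooth because the values of $P$ at four distinct points are
coordinates on $V$. The corresponding symmetric polynomials are:
\begin{align*}
G_1&=u_1u_2u_3-2,\\
G_2&=(u_1^2+3)(u_2^2+3)(u_3^2+3)+32\,(u_1u_2u_3-1).
\end{align*}

\section{Reduction to Tangent Planes}

The singularities of $S$ can be read off from the tangent planes of $Y$.
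For an effective divisor $E$ of degree at most $4$ on $\dP^1$, let
$\langle E\rangle\subset V^*$ be the annihilator of the cubics vanishing on $E$.
It has dimension $\deg E$; for $E=[u]$ it is spanned by $\ev_u:P\mapsto P(u)$.
Counting dimensions gives:
\begin{equation}\label{eqspan}
\langle E\rangle\cap\langle E'\rangle=\langle\min(E,E')\rangle
\quad\text{if }\deg E+\deg E'\le4.
\end{equation}

Fix a finite set $B\subset\dP^1$ containing all branch values of $f$. For
$P\in\dP^3$, let $\widehat P$ be the divisor obtained from $P$ by lowering by
one the multiplicity of each of its points outside $B$. For $P\in Y$, let
$\tau_P\in V^*$ be an equation of the tangent plane of $Y$ at $P$. We call
$P\in Y$ \emph{special} if $\tau_P\in\langle\widehat P\rangle$. Finally, $r_x$
denotes the ramification index of $f$ at $x$.

\begin{Lem}\label{lemSing}
Every singular point of $S$ lies over a special point of $Y$.

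Let $P$ be special, and assume that $\tau_P\notin\langle E\rangle$ for all
effective divisors $E<\widehat P$. Then a point $D=\sum m_x[x]$ of
$\Phi^{-1}(P)$ is singular on $S$ if and only if every point $x$ of $D$
satisfies
$$m_x=1\ \text{ if } f(x)\notin B,\qquad m_x<r_x\ \text{ if } f(x)\in B.$$
\end{Lem}

\begin{proof}
Take any $D=\sum m_x[x]\in S$ and put $P=\Phi(D)$. The tangent space of $\dP^3$
at $D$ is the space of rational functions $h$ with pole divisor at most $D$,
modulo constants. Here $h$ is tangent to the curve
$t\mapsto D+\operatorname{div}(1+th)$. The class of $h$ is determined by its
principal parts, and these are arbitrary.

The push-forward of the divisor of a function is the divisor of its norm. Hence
$d\Phi$ is the trace map of $f$. In local coordinates with $u=x^r$, the trace of
$x^{-k}$ is $ru^{-k/r}$ if $r$ divides $k$, and zero otherwise. So the image of
$d\Phi$ consists of the functions whose pole divisor is at most $P-E_D$, where
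$$E_D:=P-\sum_u\Big(\max_{f(x)=u}\lfloor m_x/r_x\rfloor\Big)[u].$$
These are the quotients $\tilde P/P$ with $\tilde P\in V$ vanishing on $E_D$.
Therefore $D$ is singular on $S$ if and only if $\tau_P\in\langle E_D\rangle$.
Both assertions follow, since $E_D\le\widehat P$, with equality exactly under
the stated conditions on the $m_x$.
\end{proof}

\section{Finding the Rational Functions}

We say that $f$ has \emph{type} $(r_1^{k_1},r_2^{k_2},r_3^{k_3})$ over
$(v_1,v_2,v_3)$ if the fibre over $v_i$ contains exactly $k_i$ ramification
points, all of index $r_i$. Any other branch values of $f$ are called
\emph{auxiliary}.

We use Riemann's existence theorem in the following two forms (see
\cite[ch.~1, 2]{lz}).
\begin{itemize}
\item Permutations $\sigma_1,\dots,\sigma_t$ of $N$ letters which generate a
transitive group and have product $1$ are the local monodromies of a connected
covering of $\dP^1$, at any $t$ prescribed points.
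\item A connected bicoloured graph on the sphere with $n$ edges comes from a
rational function of degree $n$, branched over at most three prescribed values.
The ramification indices over these are the valencies of the black vertices,
the valencies of the white vertices, and half the lengths of the faces.
\end{itemize}
The first form lets us discard unwanted ramification points and adjust the
degree:

\begin{Lem}\label{lemSplit}
Let $g$ be a rational function of degree $n\le N$, branched only over
$v_1,v_2,v_3$, with at least $k_i$ points of index $r_i$ over $v_i$. Then there
is a number $s$ with the following property: Any $s$ distinct points of
$\dP^1\setminus\{v_1,v_2,v_3\}$ are the auxiliary branch values of a rational
function of degree $N$ and type $(r_1^{k_1},r_2^{k_2},r_3^{k_3})$ over
$(v_1,v_2,v_3)$.
\end{Lem}

\begin{proof}
Write the monodromy of $g$ at $v_i$ as $\sigma_i'\sigma_i''$, where $\sigma_i'$
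consists of $k_i$ of its $r_i$-cycles. Factor each $l$-cycle of $\sigma_i''$
into $l-1$ transpositions. For $m=n+1,\dots,N$, append two copies of the
transposition $(1\ m)$. The new tuple has product $1$ and generates a transitive
group. Its total ramification is $2n-2+2(N-n)=2N-2$, so the covering has genus
zero.
\end{proof}

\begin{Lem}\label{lemFct}
For every large $N$, there are rational functions of degree $N$ of the following
types over any three given values:
\begin{enumerate}
\item type $(3^k,3^k,3^k)$ with $k=\lfloor\frac{N-2}3\rfloor$;
\item for fixed $w\ge4$, type $(w^{k_1},2^{k_2},w^{k_3})$ with
$$k_1=\frac Nw+O(1),\qquad k_2=\frac N2+O(1),\qquad
k_3=\frac{(w+2)N}{2w(w-1)}+O(1).$$
\end{enumerate}
The positions of the auxiliary branch values may be prescribed arbitrarily.
\end{Lem}

\begin{proof}
(1) Draw $k+1$ concentric circles, each with one black and one white vertex.
Join the white vertex of each circle but the last to the black vertex of the
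next one. This graph has $3k+2\le N$ edges, $k$ trivalent vertices of each
colour, and $k$ faces of length $6$. Now apply lemma~\ref{lemSplit}.

(2) Lemma~\ref{lemMaps} in the appendix provides a connected graph on the sphere
with $n/2$ edges, where $N-O(1)\le n\le N$. Apart from one vertex and two faces
of bounded size, its vertices have valency $w$ or $1$ and its faces have length
$w$. Colour the vertices black and put a white vertex on each edge. The
resulting function of degree $n$ has $k_1=n/w+O(1)$ points of index $w$ coming
from faces, and $k_2=n/2$ points of index $2$ coming from edges. If $k_3$ is the
number of $w$-valent vertices, the Riemann--Hurwitz formula gives
$$(w-1)k_3=2n-\frac n2-(w-1)\frac nw+O(1)=\frac{w+2}{2w}\,n+O(1).$$
Again we conclude by lemma~\ref{lemSplit}.
\end{proof}

\section{The Geometry of the Quadric}

In this section $Y=Y_2$ and $G=G_2$. The three main branch values will be
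$$a=\sqrt{-3},\qquad-a,\qquad c:=\sqrt5/3.$$

\subsection{Three Identities}

We first ask which of the planes $\{\ev_u=0\}$ are tangent to $Y$. By
interpolation,
$P(u)=\alpha P(a)+\beta P(-a)+\gamma P(0)+\delta P(\infty)$ with
$$\alpha=-\frac{u(u+a)}6,\quad\beta=-\frac{u(u-a)}6,\quad
\gamma=\frac{u^2+3}3,\quad\delta=u(u^2+3).$$
The dual quadric has the equation $\gamma(\delta-\gamma)-32\alpha\beta=0$, and
\begin{equation}\label{eqdual}
\gamma(\delta-\gamma)-32\alpha\beta=\tfrac13(u^2+3)(u-1)^3.
\end{equation}
As a binary sextic, this vanishes exactly at $u=\infty,\pm a,1$. From
$$\tau_P=P(-a)\,\ev_a+P(a)\,\ev_{-a}-32P(\infty)\,\ev_0
-32\big(P(0)+2P(\infty)\big)\ev_\infty$$
we find the points of contact:
\begin{equation}\label{eqcontact}
\ev_\infty\ \text{ at }[a,-a,\infty],\qquad
\ev_{\pm a}\ \text{ at }[\infty,0,\pm a],\qquad
\ev_1\ \text{ at }[1,1,-1].
\end{equation}

Next, we restrict $G$ to the cubics with a double or a triple root:
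\begin{align}
G(u,u,v)&=(v^2+3)\,u^4+2(3v^2+16v+9)\,u^2+(9v^2-5),\label{eqdouble}\\
G(u,u,u)&=(u+1)^3(u^3-3u^2+15u-5).\label{eqtriple}
\end{align}
The coefficients in (\ref{eqdouble}) satisfy
$$(3v^2+16v+9)^2-(v^2+3)(9v^2-5)=96\,(v+1)^3.$$
So for $v\ne-1,\infty$, the binary quartic (\ref{eqdouble}) in $u$ has a
multiple root only in the cases $(u,v)=(\infty,\pm a)$ and $(u,v)=(0,\pm c)$.
The cubic factor in (\ref{eqtriple}) has three simple roots, all different from
$-1$.

\subsection{The Condition on the Branch Values}

We call a finite set $B\subset\dC\setminus\{0,1,-1,-c\}$ containing $a,-a,c$
\emph{admissible} if for all $z,z',z''\in B$, not necessarily distinct:
\begin{enumerate}
\item[(i)] $G(z,z',z'')\ne0$,
\item[(ii)] the binary quadratic form $G(z,z',\cdot\,)$ has two distinct roots
in $\dP^1$.
\end{enumerate}

\begin{Lem}\label{lemAdm}
For every $s\ge0$ and general $z_1,\dots,z_s\in\dC$, the set
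$\{a,-a,c,z_1,\dots,z_s\}$ is admissible.
\end{Lem}

\begin{proof}
Let $s=0$ first. If $z=\pm a$, then $G(z,z',u)=32(zz'u-1)$ has the roots
$\infty$ and $1/(zz')$. Moreover, $|zz'z''|$ is $3\sqrt3$, $\sqrt5$ or
$5\sqrt3/9$, so that $G(z,z',z'')\ne0$. By symmetry, it only remains to consider
$$G(c,c,u)=\tfrac{32}{81}(32u^2+45u+15).$$
This has two distinct negative roots, so (i) and (ii) hold here as well.

For $s>0$, conditions (i) and (ii) define a Zariski open set of tuples
$(z_1,\dots,z_s)$. It is not empty because it contains $(c,\dots,c)$.
\end{proof}

\begin{Lem}\label{lemSeven}
If $B$ is admissible, then $Y_2$ has exactly seven special points:
$$[-1,-1,-1],\quad[1,1,-1],\quad[\infty,0,\pm a],\quad
[\infty,\infty,\pm a],\quad[0,0,c].$$
Each of them satisfies the assumption in the second part of
lemma~\ref{lemSing}.
\end{Lem}

\begin{proof}
Let $P\in Y$. The case $\deg\widehat P=3$ is excluded by (i), and $P$ cannot be
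special if $\widehat P=0$.

If $\widehat P=[u]$, then $P$ is special if and only if its tangent plane is
$\ev_u$. By (\ref{eqcontact}) this gives $[\infty,0,\pm a]$ and $[1,1,-1]$.

If $\deg\widehat P=2$, then $P=\widehat P+[u]$, where $u$ is the only point of
$P$ outside $B$. Now $P$ is special if and only if the line
$\{\widehat P+[t]\mid t\in\dP^1\}$ is tangent to $Y$ at $P$. We distinguish the
multiplicities of $u$ in $P$. Multiplicity $1$ is excluded by (ii). If
$P=[u,u,v]$ with $v\in B$, then by the symmetry of $G$ tangency means that $u$
is a multiple root of (\ref{eqdouble}). This gives $[\infty,\infty,\pm a]$ and
$[0,0,c]$. If $P=[u,u,u]$, tangency means that $u$ is a multiple root of
(\ref{eqtriple}), so $u=-1$.

The last assertion is trivial if $\deg\widehat P=1$. For the other four points
it holds because they do not occur in (\ref{eqcontact}).
\end{proof}

\section{The Equations of the Surfaces}

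\begin{Thm}[Cusps]\label{thmCusps}
Let $f$ be a rational function of degree $N$ and of type
$(3^{k_1},3^{k_2},3^{k_3})$ over $(\sqrt{-3},-\sqrt{-3},\sqrt5/3)$ whose branch
values lie in an admissible set $B$. Then the surface
$$S:\quad\prod_{i=1}^3\big(f(x_i)^2+3\big)+32\,f(x_1)f(x_2)f(x_3)=32$$
of degree $2N$ in $\dP^3$ has exactly
\begin{equation}\label{eqcount}
\binom N3+N\binom N2+(k_1+k_2)N^2+(k_1+k_2+k_3)\binom N2
\end{equation}
ordinary cusps and no other singularities. In particular,
\textup{(\ref{eqA2})} holds.
\end{Thm}

\begin{proof}
By lemmas \ref{lemSing} and \ref{lemSeven}, the singular points of $S$ are those
divisors over the seven special points which consist of three distinct points,
where a point over $\pm a$ or $c$ has to be ramified. The fibres of $f$ over
$0,\pm1,\infty$ have $N$ points each. This gives (\ref{eqcount}). We determine
the types from equation (\ref{eqloc}).

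At $(-1,-1,-1)$ we put $t_i=u_i+1$ and find
$$G_2=8\big((t_1-t_2)^2+(t_1-t_3)^2+(t_2-t_3)^2\big)+\text{higher terms}.$$
This quadratic form has rank $2$. On its kernel $t_1=t_2=t_3$, the function
$G_2$ vanishes to order exactly $3$, by (\ref{eqtriple}). So $\{G_2=0\}$ has an
ordinary cusp there. As $G_2$ is invariant under changing the signs of $u_1$ and
$u_2$, the same holds at $(1,1,-1)$. Since $f$ is unramified over $\pm1$, the
corresponding points of $S$ are ordinary cusps.

At the other five points, the last coordinate is $v=\pm a$ or $v=c$. We restrict
$G_2$ to $u_3=v$, using $y_i=1/u_i$ where $u_i=\infty$:
\begin{align*}
\text{at }(\infty,0,\pm a):&&y_1^2\,G_2&=32\,y_1(\pm au_2-y_1),\\
\text{at }(\infty,\infty,\pm a):&&y_1^2y_2^2\,G_2&=32\,y_1y_2(\pm a-y_1y_2),\\
\text{at }(0,0,c):&&G_2&=\tfrac{32}3(u_1^2+\sqrt5\,u_1u_2+u_2^2)
+\tfrac{32}9u_1^2u_2^2.
\end{align*}
In each case the restriction has a non-degenerate critical point with value
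zero. The derivative of the local equation with respect to $u_3$ is $\pm6a$,
$\pm2a$ and $18c$, respectively. So in suitable coordinates the equation is
$\xi\eta=\text{unit}\cdot(u_3-v)$. At a ramification point of index $3$ we have
$u_3-v=\zeta^3$, and we obtain an ordinary cusp.

By lemmas \ref{lemFct}(1) and \ref{lemAdm}, we may take all
$k_i=\lfloor\frac{N-2}3\rfloor$. Then (\ref{eqcount}) equals
$$\Big(\frac16+\frac12+\frac23+\frac12\Big)N^3+O(N^2)
=\frac{11}{48}(2N)^3+O(N^2).\qedhere$$
\end{proof}

For the higher singularities we pull back the plane $Y_1$.

\begin{Thm}[$A_j$-Singularities]\label{thmAj}
Let $j\ge3$ and $w=j+1$. Let $f$ be a rational function of degree $d$ and of
type $(w^{k_1},2^{k_2},w^{k_3})$ over $(\infty,1,2)$ whose auxiliary branch
values are integers greater than $2$. Then the surface
$$S:\quad f(x_1)f(x_2)f(x_3)=2$$
of degree $d$ in $\dP^3$ has exactly
\begin{equation}\label{eqcountj}
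\binom d2k_1+\binom{k_2}2k_3
\end{equation}
singularities of type $A_j$ and no other singularities. In particular,
\textup{(\ref{eqAj})} holds.
\end{Thm}

\begin{proof}
Let $B$ consist of $\infty,1,2$ and the auxiliary branch values. At every point
of $Y_1$ we have $\tau_P=\ev_0+2\,\ev_\infty$. By (\ref{eqspan}), the only
effective divisor $E$ of degree at most $2$ with $\tau_P\in\langle E\rangle$ is
$[0]+[\infty]$. As $0\notin B$, the only special point with
$\deg\widehat P\le2$ is $[0,0,\infty]$.

If $\deg\widehat P=3$, all roots of $P$ lie in $B$. Then $P(0)\ne0$, and hence
$P(\infty)\ne0$. So the roots are positive integers with product $2$, which
means $P=[1,1,2]$. This point is special because $\tau_P$ vanishes at $P$.

The second part of lemma~\ref{lemSing} applies to both special points. Thus $S$
has two kinds of singular points.
\begin{itemize}
\item Two distinct zeros $x_1,x_2$ of $f$, and a pole $x_3$ of order $w$. The
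equation $f(x_1)f(x_2)=2/f(x_3)$ takes the form $\xi\eta=\zeta^w$.
\item Two distinct ramification points $x_1,x_2$ over $1$, and a ramification
point $x_3$ over $2$. The equation
$\log f(x_1)+\log f(x_2)+\log\frac{f(x_3)}2=0$ takes the form
$\xi^2+\eta^2+\zeta^w=0$.
\end{itemize}
Both are of type $A_j$, and their number is (\ref{eqcountj}). For the functions
of lemma~\ref{lemFct}(2) with $N=d$, this number is
$$\Big(\frac1{2w}+\frac18\cdot\frac{w+2}{2w(w-1)}\Big)d^3+O(d^2)
=\frac{9j+3}{16j(j+1)}\,d^3+O(d^2).\qedhere$$
\end{proof}

The first summand of (\ref{eqcountj}) is the number given by the classical
construction going back to Rohn, in which a product of $d$ linear forms is
equated with a $w$-th power (see the introduction of \cite{labsDess}). The gain
over \cite{labsDess} lies in the second summand. It amounts to
$\frac{3j-7}{48j(j+1)}d^3+O(d^2)$.

\section{Concluding Remarks}

For $j\to\infty$, the quotient of the previous lower bound and Miyaoka's bound
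tends to $\frac34$. Dividing the coefficients in (\ref{eqA2}) and (\ref{eqAj})
by Miyaoka's, we now have:

\begin{Cor}
For $d\to\infty$, the surfaces of theorem~\ref{thmCusps} with
$k_i=\lfloor\frac{N-2}3\rfloor$ reach $\frac{11}{12}$ of Miyaoka's bound. For
every $j\ge3$, the surfaces used to prove \textup{(\ref{eqAj})} reach the
fraction
$$\frac{9(3j+1)(j+2)}{32(j+1)^2}>\frac{27}{32}.$$
\end{Cor}

The exact counts are already useful in small degrees, where Latt\`es maps
\cite{milnor} give suitable functions without auxiliary branch values.
Let $\omega$ be a primitive third root of unity. Multiplication by an element of
norm $N=4$ or $7$ on $\dC/\dZ[\omega]$ descends to the quotient by
$\langle\omega\rangle$. It gives a function of type $(3^k,3^k,3^k)$ with
$k=\frac{N-1}3$. For $N=4$ one can take $x^3(x+2)/(2x+1)$, followed by the
M\"obius transformation which sends $0,1,\infty$ to $a,-a,c$.
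In the same way, an element of norm $d=5$ or $9$ in $\dZ[i]$ gives a function of
type $(4^k,2^{2k},4^k)$ with $k=\frac{d-1}4$. Hence:

\begin{Cor}
$$\mu_{A_2}(8)\ge78,\qquad\mu_{A_2}(14)\ge504,\qquad
\mu_{A_3}(5)\ge11,\qquad\mu_{A_3}(9)\ge84.$$
\end{Cor}

The corresponding numbers in \cite{labsDess} are $70$, $468$, $10$ and $72$.

If singularities of different types are allowed, the construction gives a large
total Milnor number, and so a large Picard number:

\begin{Cor}
For every $d\ge2$, there is a surface of degree $d$ in $\dP^3$ with only
rational double points whose minimal resolution has Picard number at least
$\frac7{12}d^3-O(d^2)$.
\end{Cor}

\begin{proof}
Take $T_d(x_1)T_d(x_2)T_d(x_3)=1$, where $T_d$ is the Chebyshev polynomial. It
has one pole, of order $d$. Its other ramification points have index $2$; there
are $p=\lfloor\frac{d-1}2\rfloor$ of them over $1$ and
$q=\lfloor\frac d2\rfloor$ over $-1$. As in the proof of theorem~\ref{thmAj},
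now with $B=\{\infty,1,-1\}$, the special points are $[0,0,\infty]$, $[1,1,1]$
and $[1,-1,-1]$. So the singularities are $\binom d2$ points of type $A_{d-1}$
and $\binom p3+p\binom q2$ nodes. The resolution contains
$(\frac12+\frac1{12})d^3+O(d^2)$ exceptional curves, and their classes are
independent.
\end{proof}

This is asymptotically $\frac78$ of the Hodge number $h^{1,1}\sim\frac23d^3$.

We do not know whether Miyaoka's bound for $\mu_{A_j}(d)$ is asymptotically
sharp for any $j$. Nor do we know how to obtain (\ref{eqA2}) in odd degrees
without introducing non-isolated singularities.

\appendix

\section*{Appendix: The Graphs used in Lemma~\ref{lemFct}}

Graphs may have loops and multiple edges. A \emph{leaf} is a vertex of valency
$1$, and the \emph{length} of a face is the length of its boundary walk.

\begin{Lem}\label{lemMaps}
Let $w\ge4$. There is a constant $C$, depending only on $w$, such that for every
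$N\ge4$ there is a connected graph on the sphere with the following properties:
\begin{enumerate}
\item It has $n/2$ edges, where $N-C\le n\le N$.
\item One vertex has valency $3$, and all others have valency $w$ or $1$.
\item All faces have length $w$, except for at most two of length at most $C$.
\end{enumerate}
\end{Lem}

\begin{proof}
We grow the graph inside a distinguished \emph{outer} face, in which some leaves
are marked. Faces are created by joining leaves, in the manner of Schaeffer's
closure of trees \cite{schaeffer}. The \emph{word} of the graph is the cyclic
sequence of distances between consecutive marked leaves along the boundary walk
of the outer face. Its sum is the length of that face. We write $2^m$ for a run
of $m$ entries $2$, and put $L_m:=(3,2^m)$. There are three moves.
\begin{itemize}
\item[$M$:] Unmark a leaf. Two adjacent entries $x,y$ are replaced by $x+y$.
\item[$V$:] Turn a marked leaf into a $w$-valent vertex by attaching $w-1$ new
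marked leaves to it. Adjacent entries $x,y$ are replaced by
$x+1,2^{w-2},y+1$. A one-letter word $(x)$ becomes $(x+2,2^{w-2})$.
\item[$F$:] Choose a \emph{block} of consecutive entries with sum $w+1$, flanked
by two further entries $x,y$. Glue the two leaves at the ends of the block
together, and erase the resulting $2$-valent vertex. This cuts off a face of
length $w$; we unmark the leaves inside it. The block and $x,y$ are replaced by
the single entry $x+y-1$.
\end{itemize}

We start with a vertex carrying a loop and one marked leaf. Its word is $L_0$.
It suffices to find an infinite sequence of moves which contains $V$ infinitely
often and passes through only finitely many words. Indeed, (2) and (3) then hold
throughout. The number of edges tends to infinity and changes by a bounded
amount in each move, which gives (1).

So we show how to get from one word $L_m$ with $0\le m\le w-2$ to another, using
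$V$ at least once.

\smallskip\noindent
\emph{Going down.} Let $w\ge5$ and $3\le m\le w-2$. The move $V$ turns $L_m$
into $(4,2^{m-1},3,2^{w-2})$. Let $x$ be the one of the entries $3,4$ with the
parity of $w+1$, and let $y=7-x$ be the other.

Apply $F$ to a block made of $x$ and of $2$'s, flanked by $2$'s. This uses
$t=\frac12(w+5-x)$ entries $2$. We take $\min(m-1,t-1)$ of them from the run
$2^{m-1}$. What remains of this run is $2^s$ with $s\le\frac12(w-9+x)$, and it
now lies between an entry $3$ and $y$.

The sum $3+2s+y$ is at most $w+1$ and has the same parity. Complete these
entries by $2$'s to a block and apply $F$ again. The two moves $F$ use $w$
entries $2$ in total, and $m+w-3\ge w$ were available. We arrive at $L_{m-3}$.

\smallskip\noindent
\emph{Going up, $w$ even.} Put $h=\frac12(w-4)$ and let $m\le h$. Merge $L_m$ to
$(3+2m)$ and apply $V$ to get $(5+2m,2^{w-2})$. Then $F$, applied to the block
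$5+2m,2^{h-m}$, gives $L_{m+h}$. For $w=4$ this leads from $L_0$ to $L_0$. For
$w\ge8$ it covers the missing cases $m=0,1,2$. For $w=6$ it leads from $L_0$ via
$L_1$ to $L_2$, and we return to $L_0$ as follows (blocks are underlined):
$$(3,2,2)\mV(4,2,\underline{3,2,2},2,2)\mF(4,3,2)
\mV(\underline5,2^4,4,\underline2)\mF(\underline{5,2},2,2)\mF(3).$$

\smallskip\noindent
\emph{Going up, $w=2k+1\ge7$.} Write $W(s,t):=(3,2^s,3,2^t)$. We combine three
steps.
\begin{enumerate}
\item[(a)] Let $m\le k-2$. Merge $L_m$ to one letter and apply $V$ twice to get
$(6+2m,2^{2k-1},3,2^{2k-2})$. Then $F$, applied to the block $2^{k-2-m},6+2m$,
gives $W(k-1+m,2k-2)$.
\item[(b)] Let $1\le s\le k+1$ and $t\ge k$, and put $\epsilon=\max(0,s-k)$. The
move $V$ turns $W(s,t)$ into $(4,2^s,3,2^{t-1},3,2^{2k-1})$. Apply $F$ to a
block made of the entry $4$ and of $2$'s, using $s-\epsilon$ entries of the run
$2^s$ (the flank included). Then apply $F$ to the block
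$3,2^\epsilon,3,2^{k-2-\epsilon}$, whose last part is taken from $2^{t-1}$. The
result is $W(t-k+\epsilon,\,s+k-3-\epsilon)$.
\item[(c)] Let $s\le k-2$ and $s+t\ge k$. Then $F$, applied to the block
$3,2^s,3,2^{k-2-s}$, turns $W(s,t)$ into $L_{s+t-k}$.
\end{enumerate}
For $m=0,1$, the steps (a), (b), (c) give
$$L_m\to W(k-1+m,2k-2)\to W(k-2,2k-4+m)\to L_{w-7+m}.$$
For $w=7$ this leads from $L_0$ to $L_0$. For $w\ge9$ we also need $m=2$, where
(a), (b), (b), (c) give
$$L_2\to W(k+1,2k-2)\to W(k-1,2k-3)\to W(k-3,2k-4)\to L_{w-8}.$$

\smallskip\noindent
\emph{The case $w=5$.} Here the following sequence leads from $L_0$ to $L_0$:
\begin{align*}
(3)&\mV(5,2^3)\mV(\underline6,2^3,3,2,2)\mF(3,2,2,3,2)
\mV(4,2,2,\underline{3,3},2^3)\\
&\mF(\underline4,2,3,2,\underline2)\mF(3,3)\mV(\underline{4,2},2,2,4)\mF(5,2)
\mV(\underline6,2^3,3)\\
&\mF(4,2,2)\mV(4,3,\underline{2^3},3)\mF(4,5)\mV(5,2^3,\underline6)
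\mF(\underline6,2,2)\mF(3).\qedhere
\end{align*}
\end{proof}

\end{document}
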